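\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Diverging lifetime of the ``hot solvent/cold solute'' state
under deterministic and stochastic global thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a wide class of global thermostats, ergodic or not, suffers from the
``hot solvent/cold solute'' problem. Two groups of atoms, with $n$ degrees of freedom
in total, are prepared at different temperatures whose mean is the target temperature.
For arbitrary potentials within the groups and contact forces of surface order, both
temperatures persist for a time of order $\ln n$. For a droplet in a three-dimensional
anharmonic crystal, they persist for all times $t\ll n^{1/6}$ under the Nos\'e--Hoover,
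kinetic moments, and Nos\'e--Hoover chain methods, and for all $t\ll n^{1/3}/\ln n$
under the stimulated Nos\'e--Hoover method.
\end{abstract}

\maketitle

The first molecular dynamics simulations conserved the energy~\cite{Alder}, whereas
most present applications prescribe the temperature. A common choice for this task is
the Nos\'e--Hoover (NH) method~\cite{Hoover}, which has two known weaknesses. First, it
need not be ergodic~\cite{Hoover,Legoll2007}. The Nos\'e--Hoover chain
(NHC)~\cite{Martyna}, kinetic moments (KM)~\cite{Holian}, and stimulated Nos\'e--Hoover
(SNH)~\cite{Samoletov,Leimkuhler} methods were designed as remedies. Second, different
components of a system can stay at different temperatures, which is called the ``hot
solvent/cold solute'' problem~\cite{Lingenheil}. Watanabe~\cite{Watanabe} simulated a
binary liquid of 16,384 atoms and found the second weakness in the NH, KM, and SNH
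methods alike. The closest mathematical results known to us concern integrable systems
of fixed size with a weakly coupled thermostat, where the averaged dynamics conserves
ratios of actions~\cite{Legoll2009} and invariant tori exist~\cite{Butler}. The aim of
this note is to prove the conclusion of Ref.~\cite{Watanabe} for whole classes of
thermostats and interacting systems, and to show that the lifetime of the temperature
difference diverges with the system size. We assume neither integrability nor weak
coupling.

We consider $n$ degrees of freedom of unit mass, divided into groups $a=A,B$ of sizes
$n_a$. The Hamiltonian is $H=H_A+H_B+W$, where $H_a=K_a+V_a$ is the kinetic plus
potential energy of group $a$ and $W(q)$ is the contact potential. We write
$V=V_A+V_B+W$. The kinetic temperature of group $a$ is $\Theta_a=2K_a/n_a$, the target
temperature is $T$, and $k=2(K_A+K_B)/(nT)$. A \textit{global thermostat} applies one
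friction coefficient $\xi(k,z)$ to all momenta,
\begin{equation}
\dot q=p,\qquad \dot p=-\nabla V-\xi p. \label{eom}
\end{equation}
Its additional variables $z$ evolve, deterministically or stochastically, so that
$(q,p,z)$ is a Markov process with invariant distribution
$\pi\propto\exp(-H/T-|z|^2/2)$.

With a relaxation time $\tau$, the NH method reads
\[
\xi=z/(\tau\sqrt n),\qquad \tau\dot z=\sqrt n\,(k-1).
\]
The SNH method has the same $\xi$, with
\begin{equation}
\diff z=[\sqrt n\,(k-1)/\tau-\gamma z]\,\diff t+\sqrt{2\gamma}\,\diff\omega ,
\label{snh}
\end{equation}
where $\omega$ is a Brownian motion. The KM method has
$\xi=(z_1+kz_2)/(\tau\sqrt n)$ and
\[
\tau\dot z_1=\sqrt n\,(k-1),\quad \tau\dot z_2=\sqrt n\,k(k-1-2/n).
\]
The NHC method has $\xi=z_1/(\tau\sqrt n)$, $\tau\dot z_1=\sqrt n(k-1)-z_1z_2$, and
$\tau\dot z_i=z_{i-1}^2-1-z_iz_{i+1}$ for $i\ge2$, without the last term at the end of
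the chain.

The groups are prepared at temperatures $T_a=1/\beta_a$ with
\begin{equation}
n_AT_A+n_BT_B=nT, \label{mean}
\end{equation}
so that the total temperature has the desired value. We fix a constant $b\ge1$ such that
$T$, $T_a$, and $n_a/n$ lie in $[1/b,b]$ and $z$ has at most $b$ components. Positive
constants $c$ and $C$ depend only on $b$, and $n$ is large. The departure of $\Theta_a$
from $T_a$ is measured by
\[
\psi_a=\min(g_a^2/n_a,\,|g_a|),\qquad g_a=n_a(\Theta_a/T_a-1).
\]
For Maxwellian momenta at temperature $T_a$, the Chernoff bound and the inequality
$x-\ln(1+x)\ge\min(x^2,|x|)/4$ give $\Pr(\psi_a>8u)\le2e^{-u}$. Integration over $u$
yields
\begin{equation}
\av{e^{\psi_a/16}}_{\rm Maxwell}\le3 . \label{maxwell}
\end{equation}

We first treat general potentials, including those of liquids. The energies
$E_a=H_a+W/2$ obey
\begin{equation}
\dot E_A=-2\xi K_A+J,\qquad \dot E_B=-2\xi K_B-J, \label{balance}
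\end{equation}
where $J=(p_B\cdot\nabla_BW-p_A\cdot\nabla_AW)/2$. Thus
$Q(t)=\int_0^t\av{J}\,\diff s$ is the mean heat conducted through the contact. The
two-temperature state is
\[
\rho\propto\exp(-\beta_AE_A-\beta_BE_B-|z|^2/2).
\]
We only require that $\pi$ and $\rho$ be normalizable and that $E_a$ and $J$ be
$\pi$-integrable. This admits the Lennard-Jones mixture of Ref.~\cite{Watanabe}. For the
thermostat we assume
\begin{equation}
|\xi|\le b\,(k+1/k)^b\left(\frac{1+|z|}{\sqrt n}+|k-1|\right), \label{growth}
\end{equation}
which holds for all four methods at fixed $\tau$. Let $\mu_t$ be the distribution at
time $t$, let $D$ denote relative entropy, and put $S(t)=D(\mu_t|\rho)$ and
$\delta=|T_A-T_B|$.

\medskip
\noindent\textbf{Theorem 1.}
\textit{Let a global thermostat satisfy (\ref{growth}), and let $\mu_0\le e^{bn}\pi$.
Then, for all $t\ge0$,}
\begin{equation}
\av{\psi_a(t)}\le Ce^{C\delta t}\Bigl[1+S(0)+\delta\max_{s\le t}|Q(s)|\Bigr].
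\label{thm1}
\end{equation}
\textit{If $\rho(e^{|\nabla W|^2/b})\le e^M$, the bracket can be replaced by
$1+S(0)+M$.}
\medskip

Suitable initial states exist whenever the means of $|E_a|$ under $\pi$ and $\rho$ are
$O(n)$. Indeed, $\rho$ conditioned on a bound $|E_A|+|E_B|=O(n)$ of probability at least
$1/2$ has $S(0)\le\ln2$, and it is at most $e^{O(n)}\pi$ by Jensen's inequality. The
number $M$ measures the contact. For example, bounded contact forces on $O(n^{2/3})$
atoms give $M=O(n^{2/3})$. If $S(0)$ and $M$ are of this order, then
$\av{|\Theta_a-T_a|}\to0$ uniformly for $t\le c\,\delta^{-1}\ln n$. Without any
assumption on $M$, (\ref{thm1}) shows that halving a fixed temperature difference in a
time $o(\ln n)$ requires a conducted heat of at least $n^{1-o(1)}$.

\textit{Proof.}
We have $\rho\propto e^{-\Delta}\pi$ with $\Delta=\sum_a(\beta_a-1/T)E_a$. Hence
$S(t)=D(\mu_t|\pi)+\av{\Delta}+{\rm const}$. The invariance of $\pi$ implies
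$\mu_t\le e^{bn}\pi$ and $D(\mu_t|\pi)\le D(\mu_0|\pi)$. Equation (\ref{mean}) gives
$\sum_a(\beta_a-1/T)n_aT_a=0$, so (\ref{balance}) leads to
\begin{equation}
S(t)\le S(0)+(\beta_A-\beta_B)Q(t)+\int_0^t\av{|\xi\Gamma|}\,\diff s, \label{entropy}
\end{equation}
where $\Gamma=\sum_a(1-T_a/T)g_a$.

Choose $k_0$, depending on $b$, such that $k\notin[1/k_0,k_0]$ has $\pi$-probability at
most $e^{-2(b+1)n}$. Since $\pi(\xi^2\Gamma^2)\le C\delta^2n^2$, the Cauchy--Schwarz
inequality bounds the contribution of this event to $\av{|\xi\Gamma|}$ by
$C\delta ne^{-n}$. On its complement $|g_a|\le C\sqrt{n\psi_a}$, and
$k-1=\sum_aT_ag_a/(nT)$. Therefore (\ref{growth}) gives
\[
|\xi\Gamma|\le C\delta\,(1+|z|^2+\psi_A+\psi_B)
\]
there. As in the relative entropy method~\cite{Yau}, we now use
$\av{f}\le S+\ln\rho(e^f)$. Under $\rho$ the variables $p_A$, $p_B$, and $z$ are
independent Gaussians, so (\ref{maxwell}) gives
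$\av{|z|^2+\psi_A+\psi_B}\le C(1+S)$. Inserting these bounds in (\ref{entropy}) and
applying Gronwall's lemma proves (\ref{thm1}).

Finally, under $\rho$ and for given $q$, the current $J$ is a centered Gaussian of
variance at most $b|\nabla W|^2/4$. Thus $\rho(e^{\pm J/b})\le e^M$ and
$|\av{J}|\le b(S+M)$. Gronwall's lemma applied to $1+S+M$ gives the last assertion.
\hfill$\square$

The proof uses (\ref{balance}) only on average. It therefore also covers stochastic
velocity rescaling~\cite{Bussi}, whose mean energy balance has $\xi=(1-1/k)/(2\tau)$.

The Langevin method, which is not global, behaves differently for a standard reason.
With friction $\gamma$, it dissipates $D(\mu_t|\pi)$ at the rate $\gamma T(I_A+I_B)$,
where $I_a=\av{|\nabla_{p_a}\ln(\diff\mu_t/\diff\pi)|^2}$. Integration by parts and the
Cauchy--Schwarz inequality give $n_a(\av{\Theta_a}/T-1)^2\le\av{\Theta_a}I_a$. Hence
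\begin{equation}
\int_0^\infty\frac{(\av{\Theta_a}-T)^2}{T\av{\Theta_a}}\,\diff t
\le\frac{D(\mu_0|\pi)}{\gamma n_a}, \label{langevin}
\end{equation}
which is bounded independently of $n$ when $D(\mu_0|\pi)=O(n)$.

Next we turn to crystals, for which the logarithm can be improved to a power of $n$. Let
$q\in\mathbb R^n$, and let $V$ be a sum of nonnegative smooth terms. Each term involves
at most $b$ coordinates, and each coordinate enters at most $b$ terms. Each term is at
most $b$ at the origin and has second derivatives bounded by $b$. The terms within group
$a$ form $V_a$, and the mixed terms form $W$. The atoms are bound to their sites, in the
sense that $V_a\ge|q_a|^2/b-bn$. The terms may be strongly anharmonic and need not be
convex.

Two coordinates are neighbors if they share a term. Let $d_j$ be the resulting graph
distance from coordinate $j$ to the other group, and let $L$ be such that
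\[
\#\{j:d_j\le r\}\le nr/L\qquad\text{for all }r\ge1 .
\]
A spherical droplet in three dimensions has $L\propto n^{1/3}$, and groups without
contact have $L=\infty$. Initially the two groups and $z$ are independent, with
distributions $\nu_a=e^{-\beta_aH_a}/Z_a$ and the standard Gaussian. We assume
$\av{W}\le bn/L$ at time zero. For a suitable $b$, this is automatic if the mixed terms
are bounded or the crystal is harmonic. We treat two cases.

(i) The thermostat is any deterministic global thermostat for which, with
$y=z/\sqrt n$, both $\xi$ and $\dot y$ are polynomials in $(k,y)$ of degree at most $b$
with coefficients of modulus at most $b\sqrt n$. The terms of $V$ extend holomorphically
to $|{\rm Im}\,q_j|<1/b$, with the same bound on their second derivatives. This case
includes the NHC method at fixed $\tau$, and the NH and KM methods for every
$\tau\ge n^{-1/2}$.

(ii) The thermostat is the SNH method with $\tau,\gamma\in[1/b,b]$.

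\medskip
\noindent\textbf{Theorem 2.}
\textit{Let $t=t(n)\ge\ln n$, and suppose that}
\[
\eps^2=\frac{t\ln n}{L}+
\begin{cases}t^3/n^{1/2}&\text{in case (i)},\\ t/n^{2/3}&\text{in case (ii)}\end{cases}
\]
\textit{tends to zero as $n\to\infty$. Then, with probability tending to one,}
\[
\max_{s\le t}|\Theta_a(s)-T_a|\le C\eps,\qquad a=A,B .
\]

To explain the proof, we define
\begin{gather*}
\Lambda(s)=\int_0^s\xi\,\diff s',\\
w_a(s)=H_a(s)-H_a(0)+n_aT_a\Lambda(s).
\end{gather*}
The quantity $w_a$ plays the role of the work done on group $a$. We show that changing
$\Theta_a$ costs extensive work, that neither group can supply such work, and that the
thermostat cannot supply it either. This follows the pattern of energy--Casimir
stability, which has given power-law lifetimes in mean-field models~\cite{Caglioti}. For
a friction prescribed in advance we use the change of variables behind the Jarzynski
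equality~\cite{Jarzynski}. The actual friction is a feedback, and we bound its effect by
the information that it carries, in the spirit of Ref.~\cite{Sagawa}. The contact is
handled by the finite speed of propagation in lattices~\cite{Marchioro}.

We call a solution \textit{regular} on $[0,s]$ if $H\le Rn$, $|\Lambda|\le R$, and
$|z|^2\le n$ there. The constant $R$ will be fixed at the end. Until then, constants may
depend on $R$, except for the one named $C_0$. Along a regular solution, $|q|$, $|p|$,
and $|\nabla V|$ are at most $C\sqrt n$. We put $r=vt+5\ln n$, with a large constant $v$
chosen below, so that $r\le Ct$.

\medskip
\noindent\textbf{Lemma.}
\textit{Fix $a$, $s\le t$, $u>0$, and a piecewise continuous function $\hat\Lambda$ on
$[0,s]$ with $|\hat\Lambda|\le R+1$. There is a set of initial data of group $a$, of
$\nu_a$-probability at most $e^{-u}$, outside which the following holds. Every regular
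solution of (\ref{eom}) with $|\Lambda-\hat\Lambda|\le e^{-r}$ on $[0,s]$ satisfies, at
time $s$,}
\begin{equation}
\beta_aw_a\ge\max\Bigl(\frac{\psi_a}{16},\frac{\beta_aH_a}{2}-C_0n\Bigr)-u-Cn\eps^2 ,
\label{lemma}
\end{equation}
\textit{whatever generates $\xi$ and whatever the initial data of the other group.}
\medskip

\textit{Proof.}
In terms of $P=e^\Lambda p$, (\ref{eom}) becomes $\dot q=e^{-\Lambda}P$,
$\dot P=-e^{\Lambda}\nabla V$. For $j$ in group $a$, let $\ell_j=\min(d_j-1,r)$. We
define a comparison motion of this group, with the same initial data, by
\[
\frac{\diff\hat q_j}{\diff s'}=e^{-\hat\Lambda}\hat P_j,\qquad
\frac{\diff\hat P_j}{\diff s'}=-e^{\hat\Lambda}\partial_jV_a(\hat q)
\]
for $s'<\ell_j/v$, and we freeze $(\hat q_j,\hat P_j)$ afterwards. A freezing front thus
moves inward from the interface at speed $v$. The vector field is globally Lipschitz and
divergence free, so its flow is a volume-preserving bijection.

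We first compare the two motions. Let $X=C\sqrt n$ bound $|q_j|+|P_j|+|\partial_jV|$
along regular solutions, and let $\sigma_j=|q_j-\hat q_j|+|P_j-\hat P_j|$. A moving
coordinate has $d_j\ge2$, so it enters no mixed term. Until it freezes,
\begin{equation}
\sigma_j(s')\le C_1\int_0^{s'}\bigl(\max_i\sigma_i+Xe^{-r}\bigr)\diff s'', \label{error}
\end{equation}
where $i$ runs over $j$ and its neighbors and $C_1$ does not depend on $v$. We take
$v=20C_1$ and claim that
\begin{equation}
\sigma_j(s')<Xe^{vs'-\ell_j}\quad\text{for }s'\le\min(s,\ell_j/v). \label{cone}
\end{equation}
Consider the first time at which this fails for some $j$. Every coordinate $i$ that is
already frozen had $\sigma_i\le X$ when it froze, and has $\sigma_i\le3X$ afterwards.
Up to that time we therefore have $\sigma_i(s'')\le3Xe^{vs''-\ell_i}$ for all $i$. Since
$\ell_i\ge\ell_j-1$ for neighbors, (\ref{error}) gives
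$\sigma_j\le(3e+1)(C_1/v)Xe^{vs'-\ell_j}$, a contradiction. This proves (\ref{cone}).

We call the $n^\circ$ coordinates with $\ell_j=r$ the core, and the other $m$
coordinates of group $a$ the layer. Then $m\le n(r+1)/L$, so $m\ln n\le Cn\eps^2$. By
(\ref{cone}), at time $s$,
\begin{equation}
|\hat q_j|,\ |\hat P_j|\le2X\quad\text{in the layer}, \label{box}
\end{equation}
while $\hat x=(\hat q_j,e^{-\hat\Lambda}\hat P_j)_{j\in\rm core}$ differs from the true
core variables by $O(n^{-4})$ in each component.

We now estimate the probability. Let $H^\circ$ be the minimum of $H_a$ over the layer
variables. Let $\nu^\circ=e^{-\beta_aH^\circ}/Z^\circ$ be its Gibbs distribution, and
define $\psi^\circ$ for the core in the same way as $\psi_a$. The Hessian of $H_a$ has
norm at most $b^3$, so expansion about the minimizer gives $Z_a\ge c^mZ^\circ$. Both
$H_a$ and $H^\circ$ lie between $c|x|^2-Cn$ and $C|x|^2+Cn$, where $x$ denotes their
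arguments and the constants do not depend on $R$. Hence there is a $C_0$ such that
$\nu_a(e^{\beta_aH_a/2})$ and $\nu^\circ(e^{\beta_aH^\circ/2})$ are at most $e^{C_0n}$.
By (\ref{maxwell}), the function
\[
\varphi=e^{\psi^\circ/16}+e^{\beta_aH^\circ/2-C_0n}
\]
satisfies $\nu^\circ(\varphi)\le4$. Put
\[
Y=\beta_a[H^\circ(\hat x)-H_a(0)]+n^\circ\hat\Lambda(s),
\]
and let $\chi$ be the indicator of (\ref{box}). Both depend only on the initial data of
group $a$. We change variables from these data to $\hat x$ and the final layer variables.
The Jacobian cancels the factor $e^{-n^\circ\hat\Lambda(s)}$ in $e^{-Y}$, and we obtain
\[
\nu_a\bigl(\chi\,e^{-Y}\varphi(\hat x)\bigr)
\le(4X)^{2m}\frac{Z^\circ}{Z_a}\nu^\circ(\varphi)\le4(Cn)^m .
\]
By Markov's inequality, outside a set of probability $e^{-u}$, (\ref{box}) implies
\begin{equation}
Y\ge\ln\varphi(\hat x)-u-Cn\eps^2. \label{markov}
\end{equation}

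It remains to return to the true solution. Let $G=\beta_a[H_a(s)-H^\circ(\hat x)]$, and
let $K'$ be the true kinetic energy of the layer. The definition of $H^\circ$ and the
accuracy of $\hat x$ give $G\ge\beta_aK'-1$. Since $\psi_a$ is 2-Lipschitz in $g_a$ and
$n^\circ\le n_a$, we also have $\psi_a\le\psi^\circ(\hat x)+4\beta_aK'+2m+1$. It follows
that the maximum in (\ref{lemma}) is at most $\ln\varphi(\hat x)+G+m+2$. On the other
hand,
\[
\beta_aw_a=Y+G+n_a\Lambda-n^\circ\hat\Lambda\ge Y+G-Rm-1 .
\]
Together with (\ref{markov}), this proves (\ref{lemma}). \hfill$\square$

\medskip
\textit{Proof of Theorem 2.}
We first show that (\ref{lemma}) holds for the actual dynamics with $u=O(n\eps^2)$. Fix
$s\le t$ and consider solutions that are regular on $[0,s]$.

In case (i) we count the possible histories of $\Lambda$, using the classical covering of
analytic functions~\cite{Kolmogorov}. In the variables $(q,P,\Lambda,y)$, the vector
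field is holomorphic and of norm at most $C\sqrt n$ on the complex Euclidean ball of
radius $1/(2b)$ about each point of a regular solution. By Picard iteration, $\Lambda$
extends to a disk of radius $h=c/\sqrt n$ about each time in $[0,s]$, with
$|\Lambda|\le R+1$. Divide $[0,s]$ into at most $1+2t/h$ intervals of length at most
$h/2$. On an interval starting at $s_0$, the Taylor coefficients of $\Lambda$ in the
variable $(s'-s_0)/h\in[0,1/2]$ are bounded by $R+1$. We keep the first $Cr$ of them and
round them to multiples of $e^{-r}/4$, which produces an error below $e^{-r}$. Every
history is thus approximated by a member of a fixed list of at most
$\exp(C\sqrt n\,tr^2)$ functions $\hat\Lambda$. By the Lemma, the probability that the
solution is regular and (\ref{lemma}) fails at time $s$ is at most
$\exp(C\sqrt n\,t^3-u)$.

In case (ii) the noise permits a much coarser list. Along a regular solution, $k$ and
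$|\dot k|$ are at most $C$. Put $\eta=n^{-1/3}$. Rounding $k$ on a time mesh of width
$c\eta$ gives a fixed list of at most $e^{Ct/\eta}$ step functions $\hat k$, one of which
is within $\eta$ of $k$ on $[0,s]$. For a given $\hat k$, let $F$ be the event that the
solution is regular, $|k-\hat k|\le\eta$ on $[0,s]$, and (\ref{lemma}) fails at time $s$.
Suppose that $k$ is replaced by $\hat k$ in (\ref{snh}). Then $\Lambda$ is independent of
the initial data of the atoms, and the Lemma with $\hat\Lambda=\Lambda$ shows that $F$
has probability at most $e^{-u}$. Stop both the actual and the modified process when
regularity or the bound $|k-\hat k|\le\eta$ is lost. Their drifts then differ by at most
$\sqrt n\,\eta/\tau$. By Girsanov's theorem, the density of the actual law with respect
to the modified one has second moment at most $\exp[n\eta^2t/(2\gamma\tau^2)]$. The
Cauchy--Schwarz inequality and summation over $\hat k$ bound the failure probability by
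$\exp(Cn^{1/3}t-u/2)$.

In both cases we take $u$ to be a sufficiently large multiple of $n\eps^2\ge n^{1/3}$,
and sum over $a$ and over the $O(n^3)$ multiples of $n^{-2}$ in $[0,t]$. Between these
times, $w_a$, $\psi_a$, and $H_a$ change at a rate $O(n^{3/2})$ along regular solutions.
Hence, with probability tending to one, (\ref{lemma}) holds with $u=Cn\eps^2$ at all
$s\le t$, as long as the solution is regular.

Next we bound the total work. In case (i), the invariance of $\pi$ is the identity
\[
\frac{\diff}{\diff s}\Bigl(\frac HT+n\Lambda+\frac{|z|^2}{2}\Bigr)
=-2k\,\partial_k\xi+\nabla_y\cdot\dot y .
\]
The right side is $O(\sqrt n)$ along regular solutions. In case (ii), It\^o's formula
shows that the increment of the same quantity is
\[
\gamma s+\Bigl(\sqrt{2\gamma}\int_0^sz\,\diff\omega-\gamma\int_0^sz^2\diff s'\Bigr).
\]
The exponential of the term in parentheses is a supermartingale, so this term stays below
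$\ln n$ with probability at least $1-1/n$. Markov's inequality also gives
$W(0)+|z(0)|^2\le n\eps^2$ with probability tending to one. By (\ref{mean}), the
increment of $H+nT\Lambda$ equals $w_A+w_B+W(s)-W(0)$. Therefore, as long as the solution
is regular,
\begin{equation}
w_A+w_B+W+T|z|^2/2\le Cn\eps^2 . \label{total}
\end{equation}

Now (\ref{lemma}) gives $w_a\ge-Cn\eps^2$ for each group, and $W\ge0$. By (\ref{total}),
each of $|w_a|$, $W$, and $|z|^2$ is at most $Cn\eps^2$. Returning to (\ref{lemma}), we
find
\[
\psi_a\le Cn\eps^2,\qquad H_a\le2C_0T_an+Cn\eps^2 .
\]
Initially, $H_a\le2(C_0+1)T_an$ with probability at least $1-e^{-n}$. Since $H_a\ge0$,
the definition of $w_a$ gives $|\Lambda|\le2b(C_0+1)+o(1)$, and we also have
$H/n\le4b(C_0+1)+o(1)$. With $R=5b(C_0+1)$, the solution starts strictly inside the
regular region and cannot reach its boundary by time $t$. The bound on $\psi_a$ therefore
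holds on all of $[0,t]$, which is the assertion. \hfill$\square$

\begin{table}
\begin{tabular}{cccc}
\hline
Method & Time evolution & General potential & Crystal \\
\hline
NH & Deterministic & $c\ln n$ & $o(n^{1/6})$ \\
KM & Deterministic & $c\ln n$ & $o(n^{1/6})$ \\
NHC & Deterministic & $c\ln n$ & $o(n^{1/6})$ \\
SNH & Stochastic & $c\ln n$ & $o(n^{1/3}/\ln n)$ \\
\hline
\end{tabular}
\caption{Times for which the temperature difference is proved to persist. The third
column is Theorem~1 with $S(0),M=O(n^{2/3})$, and the fourth is Theorem~2 with
$L\propto n^{1/3}$. For the Langevin method, (\ref{langevin}) bounds the lifetime
independently of $n$.}
\label{table}
\end{table}

In this note, we have derived the lower bounds on the lifetime of the ``hot solvent/cold
solute'' state that are collected in Table~\ref{table}. They concern the persistence of
an existing temperature difference under the exact equations of motion. We do not claim
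that the exponents are optimal. For liquids we have not obtained a power law, and for the
singular contact potential of Ref.~\cite{Watanabe} the conducted heat remains as a term
in (\ref{thm1}). Ergodicity plays no role in either proof. For example, the SNH method is
ergodic for a harmonic system with distinct frequencies, on the set where every normal
mode has nonzero energy~\cite{Leimkuhler}, and Theorem~2 applies to such crystals
nevertheless. Within the class (\ref{growth}), no fixed number of additional variables
and no choice of noise in their equations can replace heat conduction between the groups.

\end{document}
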